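\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}

\newcommand\D{{\mathcal D}}
\newcommand\E{{\mathcal E}}
\newcommand\R{{\mathbb R}}
\newcommand\g{{\mathfrak g}}
\newcommand\s{{\mathfrak s}}
\newcommand\p{\partial}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Maximally symmetric Monge equations]{Maximally symmetric Monge
equations:\\ {\em an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Kruglikov proved that, apart from two classical exceptions,
$y^{(m)}=(z^{(n)})^2$ is the unique most symmetric nondegenerate Monge
equation of orders $(m,n)$, and they found the dimension of its symmetry
algebra. We give a short self-contained proof of this theorem. It uses no
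Carnot algebras, Tanaka prolongations or canonical frames.
\end{abstract}

\maketitle

\section*{Introduction and main results}

In 1910 E.\,Cartan \cite{C} showed that a generic rank 2 distribution in five
variables has at most 14 independent symmetries, and that only one such
distribution attains the bound. It is the distribution of the underdetermined
ODE $y'=(z'')^2$. A century later Anderson and Kruglikov \cite{AK} extended
this result to Monge equations of arbitrary orders $1\le m\le n$,
\begin{equation}\label{monge}
y^{(m)}=F\bigl(x,y,\dots,y^{(m-1)},z,\dots,z^{(n)}\bigr).
\end{equation}

We regard (\ref{monge}) as the domain $\E$ of the smooth function $F$. This is
a connected open subset of $\R^{m+n+2}$, with coordinates $x$,
$y=y_0,\dots,y_{m-1}$, $z=z_0,\dots,z_n$. It carries the distribution
$\Delta$ spanned by $\p_{z_n}$ and
$$
\D=\p_x+y_1\p_y+\dots+F\p_{y_{m-1}}+z_1\p_z+\dots+z_n\p_{z_{n-1}}.
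$$
Internal equivalences are diffeomorphisms that match these distributions, and
$\sym(\E)$ is the Lie algebra of vector fields preserving $\Delta$. The
equation is \emph{nondegenerate} if $F_{z_nz_n}$ does not vanish. The
\emph{model} $\E_{m,n}$ is the equation with $F=z_n^2$. The following is
Theorem~1 of \cite{AK}.

\begin{theorem}\label{main}
Let $1\le m\le n$ and $(m,n)\ne(1,1),(1,2)$. Put $d=2n+5$ if $m=1$, and
$d=2n+4$ if $m>1$. Then $\dim\sym(\E_{m,n})=d$, and every nondegenerate
equation (\ref{monge}) satisfies $\dim\sym(\E)\le d$. If equality holds, then
near each of its points $\E$ is internally equivalent to $\E_{m,n}$.
\end{theorem}

The domain may be shrunk at will, so the theorem also holds for germs. The two
omitted pairs are omitted in \cite{AK} as well; they correspond to contact
geometry and to Cartan's case. Comparing the values of $d$ gives Corollary~1
of \cite{AK}:

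\begin{cor}
Among nondegenerate equations with $m+n=k+1\ge4$, the largest symmetry
dimension is $2k+5$. An equation attaining it is locally equivalent to
$\E_{1,k}$.
\end{cor}

The proof in \cite{AK} determines the Carnot algebra of $\Delta$ and computes
its Tanaka prolongation degree by degree, separately for $n=m$, $n>m>1$ and
$m=1$. It then applies Tanaka's theorem on absolute parallelisms \cite{T}.
For $m=1$ there is a second route, through the canonical frames of Doubrov and
Zelenko \cite{DZ}, which Day and Zelenko \cite{DaZ} extended to generic points
of all bracket generating rank 2 distributions with 5-dimensional cube. That
route gives the bound $2\dim\E-1$, which is not sharp for $m>1$.

Our proof replaces the prolongation by a short calculation, essentially the
same for all $(m,n)$. The total derivative of the model raises a suitable
order by exactly one, so the generating function of a symmetry has order at
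most one. A few coefficients of the determining equation then show that this
function is affine in $z$ and $z_1$. Two commutators reduce what remains to
the equation
$$
(k-2)(2n-m)+m-1=0
$$
for an exponent $k\ge2$, which also explains the extra symmetry for $m=1$. The
passage from the model to a general $F$ is a comparison of leading Taylor
terms. The only outside facts used are the Frobenius theorem and uniqueness
for linear ODEs.

Several ingredients are not new. The symmetries of the model and their weights
are listed in \cite{AK}. The description of internal symmetries by generating
functions goes back to Anderson, Kamran and Olver \cite{AKO}. The closest
direct calculation we know is that of Anderson, Nie and Nurowski
\cite[\S5]{ANN}, who compare coefficients in the determining equations of
first order quadratic Monge systems. First order operators preserving the
polynomials of bounded degree are classical, see \cite{Tu}.
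Section~\ref{S3} adapts standard ideas. Bounding symmetries by their leading
weighted terms is Poincar\'e's method in CR geometry \cite{CM,B}, and
Kruglikov \cite{K1,K2} developed it for distributions. The use of a grading
element to prove flatness is also well known, cf.\ \cite{KT}. Our contribution
is the calculation of Section~\ref{S2}, together with the explicit
normalization that lets these ideas be applied directly.

\section{Generating functions}\label{S1}

Throughout, $(m,n)$ is as in Theorem \ref{main}; in particular $n\ge2$. We put
$$
r=n-m,\qquad N=2n-m,
$$
and write $P_k$ for the space of polynomials in $x$ of degree at most $k$.

Let $q$ run through $y_0,\dots,y_{m-1},z_0,\dots,z_{n-1}$, and let $q^+=\D q$.
The forms $dq-q^+dx$ span the annihilator of $\Delta$. Evaluating their Lie
derivatives on $\D$ and $\p_{z_n}$, we see that a vector field $X$ with
$\xi=Xx$ is a symmetry if and only if, for all $q$,
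\begin{equation}\label{det}
\D(Xq)-q^+\D\xi-X(q^+)=0,\qquad \p_{z_n}(Xq)-q^+\p_{z_n}\xi=0.
\end{equation}

In this section and the next, $F=z_n^2$, and $\g$ is the Lie algebra of
symmetries with \emph{polynomial} coefficients. We work in the polynomial ring
in $x$, $y_0,\dots,y_{m-1}$ and all $z_j$, $j\ge0$, with the total derivative
$$
D=\p_x+\sum_{i<m}y_{i+1}\p_{y_i}+\sum_{j\ge0}z_{j+1}\p_{z_j},
\qquad\text{where }y_m:=z_n^2 .
$$
Put $\ord z_j=j$ and $\ord y_i=i+r$. The \emph{order} of a polynomial is the
largest order of a variable that it contains; elements of $\R[x]$ have order
$-\infty$. Thus the polynomials on $\E_{m,n}$ are those of order $\le n$.

\begin{lemma}\label{order}
$\ord Df=\ord f+1$.
\end{lemma}

\begin{proof}
This is clear for $f\in\R[x]$, so let $k=\ord f\ge0$. Up to terms of order
$\le k$, we have $Df=f_{z_k}z_{k+1}+f_{y_{k-r}}y_{k-r+1}$, where the second
term is present only if $r\le k<n$. The factors $z_{k+1}$ and $y_{k-r+1}$ are
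distinct monomials in variables absent from $f$; for $k=n-1$ they are $z_n$
and $z_n^2$. So the two terms cannot cancel, and at least one is nonzero.
\end{proof}

The \emph{generating functions} of $X$ are $\phi=Xy-\xi y_1$ and
$\psi=Xz-\xi z_1$.

\begin{prop}\label{gen}
The map $X\mapsto(\phi,\psi)$ is a bijection from $\g$ onto the space of pairs
of polynomials satisfying
\begin{equation}\label{lin}
D^m\phi=2z_nD^n\psi,\qquad\ord\psi\le1.
\end{equation}
For such a pair $\ord\phi\le r+1$, and
\begin{equation}\label{prol}
Xy_i=D^i\phi+\xi y_{i+1}\quad(i<m),\qquad
Xz_j=D^j\psi+\xi z_{j+1}\quad(j\le n).
\end{equation}
\end{prop}

\begin{proof}
On polynomials of order $\le n$ we have $D=\D+z_{n+1}\p_{z_n}$. Hence the two
equations (\ref{det}) combine into one:
$$
D(Xq-\xi q^+)=X(q^+)-\xi Dq^+.
$$
For $q\ne y_{m-1}$ these equations amount to (\ref{prol}), and the one for
$q=y_{m-1}$ then reads $D^m\phi=2z_nD^n\psi$. Since
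$D^n\psi=Xz_n-\xi z_{n+1}$ has order $\le n+1$, Lemma \ref{order} gives
$\ord\psi\le1$. Also $\xi=-\p_{z_{n+1}}D^n\psi$, so the pair determines $X$.

Conversely, (\ref{lin}) implies $\ord\phi\le r+1$, again by Lemma \ref{order}.
The formula just given for $\xi$ and the formulae (\ref{prol}) then define
polynomials of order $\le n$. These are the components of a symmetry.
\end{proof}

We shall need the commutators of $D$ with partial derivatives. A derivative
with respect to a variable with a negative index is understood to be zero.
We have $[\p_{z_n},D]=\p_{z_{n-1}}+2z_n\p_{y_{m-1}}$, while
$[\p_{z_j},D]=\p_{z_{j-1}}$ for $j<n$ and $[\p_{y_i},D]=\p_{y_{i-1}}$ for
$i<m$. By induction, for such $j$ and $i$,
\begin{equation}\label{comm}
\p_{z_j}D^k=\sum_{l=0}^k\binom kl D^{k-l}\p_{z_{j-l}},\qquad
\p_{y_i}D^k=\sum_{l=0}^k\binom kl D^{k-l}\p_{y_{i-l}}.
\end{equation}

\section{Symmetries of the model}\label{S2}

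\subsection{Construction of symmetries}

We begin with the solutions of (\ref{lin}) in which $\psi$ depends on $x$
alone.

\begin{lemma}\label{shift}
The solutions of (\ref{lin}) with $\psi=0$ are given by $\phi\in P_{m-1}$. A
solution with $\psi=c\in\R[x]$ exists if and only if $c\in P_N$. In that case
there is exactly one with $\phi$ of the form $\sum A_j(x)z_j$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{order}, and it implies the uniqueness
in the last. The derivation $D$ preserves the grading $\deg x=0$,
$\deg z_j=1$, $\deg y_i=2$. So if $D^m\phi=2c^{(n)}z_n$ has a solution, then
it has one of the form $\sum A_j(x)z_j$. For the operator
$A=\sum A_j\p_x^j$ the equation becomes $\p_x^m\circ A=2c^{(n)}\p_x^n$. Passing
to formal adjoints, we get
$$
A^*\circ\p_x^m=\pm2\,\p_x^n\circ c^{(n)}.
$$
An operator has the right factor $\p_x^m$ if and only if it annihilates
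$P_{m-1}$. For $\p_x^n\circ c^{(n)}$ this means $\deg c^{(n)}\le n-m$, that
is, $\deg c\le N$.
\end{proof}

Denote these symmetries by $Y_b$ (with $\phi=b\in P_{m-1}$, $\psi=0$) and
$Z_c$ (with $\psi=c\in P_N$). Both have $\xi=0$. Further solutions
$(\phi,\psi)$ of (\ref{lin}) are
$$
R:\ (2y,\,z),\qquad S_0:\ (-y_1,\,-z_1),\qquad S_1:\ (-Ny-xy_1,\,-xz_1),
$$
and, for $m=1$,
$$
S_2:\ \bigl(n^2z_{n-1}^2-x^2z_n^2,\ Nxz-x^2z_1\bigr).
$$
The first three are immediate. For $S_2$ we have
$D^n\psi=n^2z_{n-1}-xz_n-x^2z_{n+1}$, which gives (\ref{lin}). Note that
$S_kx=x^k$ and $S_0=\p_x$.

\subsection{Calculation of the symmetry algebra}

There are no other polynomial symmetries.

\begin{prop}\label{basis}
The fields $Y_{x^i}$ $(0\le i<m)$, $Z_{x^j}$ $(0\le j\le N)$, $R$, $S_0$,
$S_1$ and, for $m=1$, $S_2$ form a basis of $\g$. In particular,
$\dim\g=d$.
\end{prop}

\begin{proof}
The fields are clearly independent, and there are $d$ of them. Let $X\in\g$.
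Write $p=z_n$, $u=z_{n-1}$, $v=y_{m-1}$, $\eta=Xv$, $\zeta=Xu$, and
$$
f=D^{m-1}\phi=\eta-\xi p^2,\qquad g=D^{n-1}\psi=\zeta-\xi p.
$$
Equation (\ref{lin}) says $Df=2p\,Dg$. The second equation in (\ref{det}), for
$q=v$ and $q=u$, says $f_p=-2p\,\xi$ and $g_p=-\xi$. Besides $x,z,z_1$, the
function $\psi$ can contain only $y_{-r}$ and $y_{1-r}$, when these variables
exist.

\smallskip
\emph{Step 1. We show that}
\begin{equation}\label{step1}
\psi_{y_{1-r}}=0,\qquad \xi=-\psi_{z_1},\qquad \ord\xi\le n-2,\qquad
\phi_{y_1}=-\xi\ \text{ if }m>1.
\end{equation}
As $D^{n-2}\psi$ does not contain $p$, formulae (\ref{comm}) give
$$
-\xi=g_p=(\p_u+2p\,\p_v)D^{n-2}\psi=\psi_{z_1}+2p\,\psi_{y_{1-r}}.
$$
If $m=1$, then $n\ge3$ and $r\ge2$, and (\ref{step1}) follows. If $m>1$, we
compute $f_p$ in the same way, and $f_p=2p\,g_p$ becomes
$$
\phi_{z_{r+1}}+2p\,\phi_{y_1}=2p\,\psi_{z_1}+4p^2\psi_{y_{1-r}}.
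$$
Here $\phi$ and $\psi$ do not contain $p$, because $r+1<n$. Hence
$\phi_{z_{r+1}}=0$, $\psi_{y_{1-r}}=0$ and $\phi_{y_1}=\psi_{z_1}=-\xi$. Thus
$\ord\xi\le1$, which suffices for $n\ge3$. For $m=n=2$ we also have
$\xi_{z_1}=-\phi_{z_1y_1}=0$ and $\xi_{y_1}=-\psi_{y_1z_1}=0$, so
$\ord\xi\le0$.

\smallskip
\emph{Step 2. We show that}
\begin{equation}\label{step2}
\psi=\psi(x,z,z_1),\qquad \phi_y=2\psi_z-N\,D\xi.
\end{equation}
By Step 1, $\xi$ does not contain $u,v,p$. Hence $D\xi$ does not contain $p$,
and by (\ref{det}) neither do $\eta$ and $\zeta$. The equation $Df=2p\,Dg$
takes the form
$$
D\eta=2p\,D\zeta-p^2D\xi.
$$
Its coefficients at $p^3$ and $p^2$ give $\zeta_v=0$ and
$\eta_v=2\zeta_u-D\xi$. On the other hand, by (\ref{comm}) and (\ref{step1}),
\begin{gather*}
\zeta_v=g_v=\psi_{y_{-r}},\qquad \zeta_u=g_u=\psi_z-(n-1)D\xi,\\
\eta_v=f_v=\phi_y-(m-1)D\xi.
\end{gather*}
This proves (\ref{step2}).

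\smallskip
\emph{Step 3. The function $\psi$ is affine in $z,z_1$.}
Differentiating (\ref{lin}) by $y$ gives $D^m\phi_y=0$. So $\phi_y=\alpha(x)$
by Lemma \ref{order}, and (\ref{step2}) reads
$$
2\psi_z+N(\psi_{xz_1}+z_1\psi_{zz_1}+z_2\psi_{z_1z_1})=\alpha(x).
$$
Differentiating by $z_2$, $z_1$ and $z$ in turn, we get $\psi_{z_1z_1}=0$,
$(N+2)\psi_{zz_1}=0$ and $\psi_{zz}=0$. Therefore
\begin{equation}\label{step3}
\psi=c(x)+a(x)z-\xi(x)z_1,\qquad \alpha=2a-N\xi'.
\end{equation}

\smallskip
\emph{Step 4. Two commutators.}
We now have $Xx=\xi(x)$ and $Xz=c+az$. Moreover $Xy=\phi+\xi y_1$ is the sum
of $\alpha y$ and a polynomial in $x$ and the $z_j$; this follows from
$\ord\phi\le r+1$ and (\ref{step1}). Hence the symmetry $[Z_h,X]$ has
generating function $\psi=ah-\xi h'$, and $[Y_b,X]$ has the pair of generating
functions $(\alpha b-\xi b',0)$. By Lemma \ref{shift}, $ah-\xi h'\in P_N$ and
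$\alpha b-\xi b'\in P_{m-1}$. Taking $h=x^N$ and $b=x^{m-1}$, we obtain
\begin{equation}\label{step4}
xa-N\xi\in P_1,\qquad x\alpha-(m-1)\xi\in P_1.
\end{equation}
Eliminating $a$ and $\alpha$ from (\ref{step3}) and (\ref{step4}) gives
$$
Nx\xi'-(2N-m+1)\xi\in P_1.
$$
So a monomial $x^k$ with $k\ge2$ can occur in $\xi$ only if
$(k-2)N+m-1=0$, that is, only if $k=2$ and $m=1$.

Subtracting from $X$ a combination of the $S_k$, we may thus assume $\xi=0$.
Then $a$ is constant by (\ref{step4}), and subtracting $aR$ leaves
$\psi\in\R[x]$. By Lemma \ref{shift}, what is left has the form $Y_b+Z_c$.
\end{proof}

\subsection{The grading}\label{grading}

Introduce the weights
$$
w(x)=1,\qquad w(y_i)=m+2-i,\qquad w(z_j)=n+1-j.
$$
They are positive on the coordinates of $\E$. For a coordinate $t$ and a
monomial $\mu$, the field $\mu\,\p_t$ has weight $w(\mu)-w(t)$. The derivation
$D$ lowers weight by one, so by (\ref{prol}) our basis is homogeneous:
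$$
w(Y_{x^i})=i-m-2,\quad w(Z_{x^j})=j-n-1,\quad w(S_k)=k-1,\quad w(R)=0.
$$
Thus $\g=\bigoplus\g_k$ is a graded Lie algebra. It contains the Euler field
$E_0=S_1+(n+1)R=\sum w(t)\,t\,\p_t$, which acts on fields of weight $k$ as
multiplication by $k$.

The negative part $\g_-$ has the basis $S_0$, $Y_{x^i}$ $(i<m)$, $Z_{x^j}$
$(j\le n)$. At the origin these fields equal $\p_x$, $i!\,\p_{y_i}$,
$j!\,\p_{z_j}$. So they form a frame near $0$, and the values of $\g_{-1}$ at
$0$ span $\langle\p_x,\p_{z_n}\rangle$.

\section{Comparison with the model}\label{S3}

Now let $\E$ be any nondegenerate equation (\ref{monge}), and put
$\s=\sym(\E)$. We write $O(k)$ for a function whose Taylor series at the origin
contains only monomials of weight $\ge k$.

\subsection{Normalization at a point}

To lowest order, $\E$ is the model.

\begin{lemma}\label{normal}
For each $o\in\E$ there is a polynomial change of coordinates, depending
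smoothly on $o$, that sends $o$ to $0$ and $\E$ to an equation (\ref{monge})
with $F=z_n^2+O(3)$.
\end{lemma}

\begin{proof}
We use translations of $x$ and the prolongations of the substitutions
$$
\tilde y=\lambda y+b(x)+h(x)z_r,\qquad \tilde z=z+c(x)\qquad(\lambda\ne0).
$$
They preserve the form (\ref{monge}), with
$\tilde F=\lambda F+b^{(m)}+hz_n+mh'z_{n-1}+\dots$, and they multiply
$F_{z_nz_n}$ by $\lambda$.

Translating $x$ and subtracting polynomials in $x$ from $y$ and $z$, we arrange
that $o=0$ and $F(0)=0$. The only coordinates of weight $\le2$ are $x$, $z_n$
and $z_{n-1}$. So $F=\beta_1x+\beta_2z_n+O(2)$. The substitution
$\tilde y=y-\beta_1x^{m+1}/(m+1)!-\beta_2z_r$ removes these two terms and
changes each $y_i$ only by $O(2)$. Now
$$
F=\gamma_0z_n^2+\gamma_1z_{n-1}+\gamma_2xz_n+\gamma_3x^2+O(3),
\qquad\gamma_0\ne0.
$$
Apply successively, each time with the current coefficients,
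$$
\tilde y=y-\frac{\gamma_1}{m}\,xz_r,\qquad
\tilde z=z+\frac{\gamma_2\,x^{n+1}}{2\gamma_0(n+1)!},\qquad
\tilde y=\frac1{\gamma_0}\Bigl(y-\frac{2\gamma_3\,x^{m+2}}{(m+2)!}\Bigr).
$$
These substitutions preserve weights. They remove $\gamma_1,\gamma_2,\gamma_3$
in turn and make $\gamma_0=1$. All constants used are smooth functions of $o$.
\end{proof}

\subsection{Leading terms of symmetries}

In these coordinates, write the Taylor series of a vector field $X$ at $0$ as
$\sum X_k$, where $X_k$ is a polynomial field of weight $k$. The first nonzero
$X_k$ is the \emph{leading term} of $X$ at $o$.

\begin{prop}\label{lead}
Every nonzero $X\in\s$ has a leading term at every point $o\in\E$, and this
term belongs to $\g$.
\end{prop}

\begin{proof}
Write the linear system (\ref{det}) as $LX=0$, and let $L_0$ be the same
operator for the model. The components of $L_0X_k$ indexed by $q$ have weight
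$w(q)+k-1$. Since $F=z_n^2+O(3)$, we have formally $L=L_0+L_1+\dots$, where
$L_j$ produces terms of weight higher by $j$. Thus, for $X\in\s$,
\begin{equation}\label{rec}
L_0X_k=-\sum_{j\ge1}L_jX_{k-j},
\end{equation}
the sum being finite. So a leading term is annihilated by $L_0$, and hence
lies in $\g$.

It remains to show that a symmetry with zero Taylor series at one point is
zero. Choose $K$ with $\g_k=0$ for all $k>K$. For such $k$, the operator $L_0$
is injective on the finite-dimensional space of fields of weight $k$; fix a
left inverse. Then (\ref{rec}) expresses every $X_k$, by induction, as a linear
function of the $X_l$ with $l\le K$. The coefficients are smooth in $o$,
because those of the $L_j$ are.

The terms $X_l$ with $l\le K$ are determined by the ordinary jet $j^e_oX$ of
some fixed order $e$, and $j_o^{e+1}X$ involves only finitely many $X_k$.
Returning to the original coordinates, we get
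$$
j_o^{e+1}X=M(o)\,j_o^eX\qquad\text{for all }o\in\E,
$$
with a smooth matrix $M$. So along any smooth path the jet $j^eX$ satisfies a
homogeneous linear ODE. As $\E$ is connected, this jet vanishes everywhere if
it vanishes at one point.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $o\in\E$ and the coordinates of Lemma \ref{normal}. Let $\s^k$ consist of
the $X\in\s$ with $X_l=0$ for all $l<k$. By Proposition \ref{lead}, $\s^k=0$
for large $k$, and $X\mapsto X_k$ embeds $\s^k/\s^{k+1}$ into $\g_k$. Hence
$$
\dim\s\le\dim\g=d.
$$
For the model itself $\g\subset\s$, so $\sym(\E_{m,n})=\g$ has dimension $d$.

Suppose now that $\dim\s=d$. Then all these embeddings are onto, so some
$E\in\s$ has leading term $E_0$. The operator $\ad E$ acts on $\s^k/\s^{k+1}$
as multiplication by $k$. As these scalars are distinct, $\ad E$ is
diagonalizable, and its eigenspaces $\s_k$ satisfy
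$\s^k=\s_k\oplus\s^{k+1}$ and $[\s_k,\s_l]\subset\s_{k+l}$. Taking leading
terms gives linear isomorphisms $\s_k\to\g_k$ that respect brackets. Let
$\iota:\g\to\s$ be the inverse isomorphism of Lie algebras.

For $X\in\g_k$, the vectors $X(0)$ and $(\iota X)(0)$ differ by a combination
of those $\p_t$ for which $w(t)<-k$. By Section \ref{grading}, $\iota$
therefore takes a basis of $\g_-$ to a frame near $0$, and
$(\iota X)(0)=X(0)$ for $X\in\g_{-1}$.

The fields $(X,\iota X)$, $X\in\g_-$, span an involutive distribution near the
point $(0,0)$ of $\E_{m,n}\times\E$, transversal to both factors. Its leaf
through $(0,0)$ is the graph of a local diffeomorphism $\Phi$ with
$\Phi_*X=\iota X$ for all $X\in\g_-$. In particular, $d_0\Phi$ fixes the plane
$\langle\p_x,\p_{z_n}\rangle$, which is the value at $0$ of the distributions
of both equations. So $\Phi^*\Delta$ and the distribution of $\E_{m,n}$ agree
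at $0$. Both are invariant under the locally transitive algebra $\g_-$, so they
agree near $0$. Thus $\Phi$ is an internal equivalence.
\end{proof}

\end{document}
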